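\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ut}{\underline{t}}
\newcommand{\MM}{\underline{M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\oE}{\overset{\circ}{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Plane valuations with symmetries: a short proof and a counterexample%
\footnote{Math. Subject Class. 14B05, 13A18, 14H20.
Keywords: plane valuations, Poincar\'e series, infinitely near points,
finite group actions, topological type.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act on the resolution graph of a set of plane
valuations, and let $\zeta(t_1,\ldots,t_r)$ be the Poincar\'e series of the set
with the variables identified along the orbits. Two theorems of Campillo,
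Delgado and Gusein-Zade state that $\zeta$ determines the topological type,
for divisorial valuations (with certain exceptions) and for curves. We give a
short proof, which restores the infinitely near points one at a time. It yields
the divisorial theorem in full, and the theorem on curves for links with $r|G|$
components and for one orbit. For other curves it also uses the numbers of
branches in the orbits. An example with $G=\Z_2$ shows that without these
numbers the statement is false.
\end{abstract}

\section{Introduction}\label{sec1}

Yamamoto \cite{Yamamoto} proved that algebraic links are classified by their
Alexander polynomials in several variables. By \cite{Duke}, this polynomial is
the Poincar\'e series of the valuations defined by the branches of the curve.
A simpler proof of Yamamoto's theorem and an analogue for divisorial valuations
were given in \cite{FAOM}, and versions for an equivariant Poincar\'e series in
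\cite{DM}. In \cite{CDG}, Campillo, Delgado and Gusein-Zade replaced the
equivariant series by the following series with integer coefficients.

Take a finite set of valuations on $\mathcal O_{\C^2,0}$, either all divisorial
or all defined by branches, and a resolution $\pi:(X,\mathcal D)\to(\C^2,0)$ of
it. (The origin is always blown up.) The dual graph $\Gamma$ has a vertex $p$
for each component $E_p$ of $\mathcal D$ and an arrow for each branch. The
\emph{age} of $p$ is the least number of blow-ups which produce $E_p$. Let a
finite group $G$ act on $\Gamma$, preserving the ages and the set of
valuations. The action need not come from an action on the plane. Let
$\nu_1,\ldots,\nu_r$ represent the orbits of valuations, and let $\nu_{ai}$ be
the shift of $\nu_i$ by $a\in G$. The series $\zeta(\ut)$,
$\ut=(t_1,\ldots,t_r)$, is obtained from the Poincar\'e series $P(\{t_{ai}\})$
of these $r|G|$ valuations by putting $t_{ai}=t_i$. As in \cite{CDG}, a
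valuation which is listed several times gets the product of its variables.

Let $\alpha_i$ be the vertex which defines $\nu_i$ or carries its arrow. Let
$(m_{pq})$ be minus the inverse of the intersection matrix $(E_p\cdot E_q)$. It
is symmetric and positive definite. Its entry $m_{pq}$ is the order along $E_p$
of an equation of a \emph{curvette} at $E_q$, that is, of a branch whose strict
transform meets $E_q$ transversally at a smooth point of $\mathcal D$. Put
$$
M_{pi}=\sum_{a\in G}m_{p,a\alpha_i},\qquad \MM_p=(M_{p1},\ldots,M_{pr}).
$$
The only property of the Poincar\'e series which we need is the A'Campo type
formula of \cite{Duke,DG}. For any resolution it gives
\begin{equation}\label{ACampo}
\zeta(\ut)=\prod_p\bigl(1-\ut^{\MM_p}\bigr)^{-\chi(\oE_p)},
\end{equation}
where $\oE_p$ is the complement in $E_p$ of the other components of
$\mathcal D$ and, in the case of curves, of the strict transforms of the
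branches.

Theorems 1 and 2 of \cite{CDG} assert that, for known $|G|$, the series $\zeta$
determines the topological type: in the divisorial case under a condition on
the vertex of age~1, and in the case of curves always. We prove the first
theorem in Section~\ref{sec2}. The second one is not true in this generality,
as we show in Section~\ref{sec4}. In Section~\ref{sec3} we prove it as stated
when the $r|G|$ branches are distinct and when $r=1$, and we prove it for all
curves once the numbers of branches in the orbits are added to the data.

The general plan is that of \cite{FAOM,DM,CDG}: pass to subsets by a projection
formula, treat one orbit, and find where two orbits separate. The steps are
carried out differently. For one orbit, a recursion along the infinitely near
points (Lemma~\ref{one}) replaces the computation of the generators of the
semigroup and of the splitting points. For two orbits, we compare the powers of
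one binomial (Lemma~\ref{two}). Both lemmas apply to the two kinds of
valuations. For curves one also has to find an orbit which can be removed. In
\cite{FAOM,CDG} this is done by studying the ratios $M_{pi}/M_{pj}$ along
$\Gamma$ and then choosing the largest of the remaining coordinates. We observe
that, by positive definiteness, it is enough to take the largest coordinate of
all (Lemma~\ref{max}). Neither the behaviour of the ratios nor the absence of
cancellations in (\ref{ACampo}) is needed. The way of finding the multiplicity
of a branch (Lemma~\ref{mult}) is taken from \cite{CDG}; we include a proof.

\section{Topology of a set of divisorial valuations}\label{sec2}

The notation and the two lemmas of this section apply to curve valuations as
well. For the standard facts on infinitely near points see \cite{Casas,Wall}.

We identify a vertex $p$ with the infinitely near point whose blow-up creates
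$E_p$. These points form a tree whose root is the origin $o$. One writes
$p\to q$ ($p$ is \emph{proximate} to $q$) if $p$ lies on $E_q$ or on its strict
transform. Let $\eps(p)$ be the number of points to which $p$ is proximate. One
has $\eps(o)=0$. Any other point is proximate to its immediate predecessor, and
is either \emph{free} ($\eps=1$) or \emph{satellite} ($\eps=2$). If the strict
transform of the divisor of a germ $F$ has multiplicity $e_p(F)$ at $p$, then
\begin{equation}\label{order}
\ord_{E_p}F=e_p(F)+\sum_{p\to q}\ord_{E_q}F .
\end{equation}
The proximity relation determines the graph, the ages and the matrix
$(m_{pq})$. Conversely, the graph with the ages determines the proximity
relation: a vertex of the greatest age is proximate exactly to its neighbours,
and one can contract it and continue. In particular, $G$ preserves the
proximity and the numbers $m_{pq}$. Points of one orbit will be called
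\emph{conjugate}.

The \emph{chain} of a valuation is the sequence $p_0=o,p_1,\ldots$ of the points
which have to be blown up to create its divisor, or the infinite sequence of
all the points of its branch. Let $K$ be the union of the chains of the
valuations $\nu_{ai}$. The group acts on $K$. Indeed, the points of a branch
which are not blown up by $\pi$ are free and lie on no other branch, so they
can be shifted together with the branch. The minimal resolution is obtained by
blowing up a finite $G$-invariant set $K_0\subset K$. In the divisorial case
$K_0=K$. For curves, $K_0$ consists of $o$, the satellite points of $K$, the
points lying on several branches, and all the points which precede these.

The \emph{topological type} is the minimal resolution graph with the ages and
with the vertices (or arrows) of the $i$-th orbit of valuations marked by $i$.
Equivalently, it is the tree $K$ with the proximity relation and with the
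marked chains. For curves it determines the embedded topological type of the
curve and of its link \cite{Wall}.

\begin{theorem}\label{theo1}
Let the valuations be divisorial. Exclude the case where the minimal resolution
graph has exactly two edges at $o$ and $G$ interchanges them. Then $\zeta$
determines the topological type of the set $\{\nu_{ai}\}$, and also the order
of $G$.
\end{theorem}

Let us first express (\ref{ACampo}) in terms of $K$. Let $C_{ai}$ be the branch
which defines $\nu_{ai}$, or a curvette at $E_{a\alpha_i}$, and let $F_i$ be the
product of equations of $C_{ai}$ over all $a\in G$. Then
$M_{pi}=\ord_{E_p}F_i$, and this defines $\MM_p$ for all $p\in K$. The vector
$\MM_p$ is constant on orbits, and by (\ref{order})
\begin{equation}\label{mono}
\MM_p\le\MM_q,\quad \MM_p\ne\MM_q\qquad\text{if $p$ precedes $q$ in $K$.}
\end{equation}

Let $f(p)$ be the number of free points of $K$ which immediately follow $p$. At
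the moment of its creation $E_p$ meets $\eps(p)$ other components. Blowing up
an intersection point of two components does not change this number. Each free
point of $K$ on $E_p$ adds one component or one branch which meets $E_p$. Hence
$-\chi(\oE_p)=\eps(p)+f(p)-2$ in the minimal resolution, while
$\eps(p)=f(p)=1$ for $p\in K\setminus K_0$. The series $\zeta$ has a unique
decomposition $\prod(1-\ut^{\MM})^{s(\MM)}$, and we get
\begin{equation}\label{s}
s(\MM)=\sum_{p\in K:\ \MM_p=\MM}\bigl(\eps(p)+f(p)-2\bigr).
\end{equation}
We say that $\MM$ \emph{occurs} in $\zeta$ if $s(\MM)\ne0$.

Suppose for the moment that $r=1$. Let $p_0,p_1,\ldots$ be the chain of $\nu_1$,
and let $C_1$ be its branch or curvette. Denote by $d_k$ the length of the
orbit of $p_k$ and by $e_k$ the multiplicity of $C_1$ at $p_k$. Put
$u_k=|G|e_k$ and $M_k=M_{p_k1}$. The curve $C_{a1}$ passes through $p_k$ for
$|G|/d_k$ elements $a$. Each time its multiplicity there is $e_k$, since the
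multiplicities are determined by the proximity. Thus
\begin{equation}\label{rec}
M_k=\frac{u_k}{d_k}+\sum_{p_k\to p_j}M_j .
\end{equation}
The numbers $M_k$ increase strictly, no other numbers can occur in $\zeta$, and
(\ref{s}) reads
\begin{equation}\label{sone}
s(M_k)=d_k\bigl(\eps(p_k)-2\bigr)+
\begin{cases}
d_{k+1}&\text{if $p_{k+1}$ exists and is free,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By the \emph{data of the orbit} we mean the length of the chain, the proximity
relation on it, and the numbers $d_k$, $u_k$, $M_k$.

\begin{lemma}\label{one}
For $r=1$, the series $\zeta$ and the number $M_0$ determine the data of the
orbit.
\end{lemma}

\begin{proof}
One has $d_0=1$ and $u_0=M_0$. Assume that the data are known up to $p_k$, and
blow up $p_0,\ldots,p_k$. For $j\le k$, the intersection number of $E_{p_j}$
with the strict transform of $C_1$, multiplied by $|G|$, is the known number
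$$
x_j=u_j-\sum_{l\le k,\ p_l\to p_j}u_l .
$$

Suppose that $x_j>0$ for some $j<k$. Then the chain continues with the
satellite point $p_{k+1}=E_{p_j}\cap E_{p_k}$. An element which fixes $p_k$
fixes $p_j$, and hence $p_{k+1}$. A branch through $p_{k+1}$ is transversal to
at least one of the two components. Therefore
$$
d_{k+1}=d_k,\qquad u_{k+1}=\min(x_j,u_k),
$$
and (\ref{rec}) gives $M_{k+1}$.

Suppose now that $x_j=0$ for all $j<k$. Then either the chain ends or $p_{k+1}$
is free. Equation (\ref{sone}) tells which is the case, and in the second case
it gives $d_{k+1}$. Let $M^+$ be the least number greater than $M_k$ which
occurs in $\zeta$ ($M^+=\infty$ if there is none). We claim that
$$
M_{k+1}=\min\bigl(M_k+u_k/d_{k+1},\ M^+\bigr).
$$
Indeed, $M_{k+1}=M_k+u_{k+1}/d_{k+1}$ exceeds neither of the two numbers. If
$u_{k+1}=u_k$, it equals the first one. If $u_{k+1}<u_k$, the strict transform
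still meets $E_{p_k}$ after the blow-up of $p_{k+1}$. Then $p_{k+2}$ is
satellite, so $s(M_{k+1})=-d_{k+1}\ne0$ and $M_{k+1}=M^+$. This gives
$M_{k+1}$, and hence $u_{k+1}$.
\end{proof}

For a non-empty set $I\subset\{1,\ldots,r\}$, let $\zeta_I$ be the series of
the orbits with the numbers $i\in I$.

\begin{lemma}\label{two}
The data of all the orbits and the series $\zeta_{\{i,j\}}$, $i\ne j$,
determine the topological type.
\end{lemma}

\begin{proof}
First let $r=2$. Let $(p_k)$ and $(q_k)$ be the two chains, and let $c$ be the
greatest index for which $p_c$ and $q_c$ exist and are conjugate. We show that
$c$ is determined. Otherwise there are two sets of valuations with the same
data and the same series, and with indices $c<c'$.

In the second set $p_{c+1}$ and $q_{c+1}$ are conjugate. So, in both sets,
these points have orbits of the same length $d_{c+1}$ and are proximate to
points of the same ages. They are free: a satellite point is determined by the
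points to which it is proximate, so otherwise they would be conjugate in the
first set too. The vector $\MM_{p_c}=(M_{p_c1},M_{q_c2})$ is the same for the
two sets. In each set, every point of $K$ is comparable with a conjugate of
$p_c$. By (\ref{mono}), only the conjugates of $p_c$ contribute to
$s(\MM_{p_c})$. Therefore
$$
s(\MM_{p_c})-d_c\bigl(\eps(p_c)-2\bigr)
$$
equals $2d_{c+1}$ for the first set and $d_{c+1}$ for the second one, a
contradiction.

For arbitrary $r$, we now know how the $r$ chains are glued into the tree
$K/G$, and we know the length of every orbit of points. If an orbit $Q$
immediately follows an orbit $P$, then each point of $P$ is immediately
followed by exactly $|Q|/|P|$ points of $Q$. By induction on the age, this
determines the tree $K$ with its map to $K/G$ up to isomorphism. The ages of
the points to which a point is proximate depend only on its orbit, and are
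known. Finally, the chains marked by $i$ are those which map onto the $i$-th
chain of $K/G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
A resolution of the set is a resolution of each subset. Hence, by
(\ref{ACampo}), $\zeta_I$ is obtained from $\zeta$ by putting $t_j=1$ for
$j\notin I$. By Lemmas~\ref{one} and~\ref{two}, it remains to find the numbers
$M_{oi}$.

We claim that $M_{oi}$ is the least $i$-th coordinate of a vector which occurs
in $\zeta$. By (\ref{mono}) there are no smaller ones, and
$s(\MM_o)=f(o)-2$. This proves the claim if $f(o)\ne2$. The edges at $o$
correspond to the points of age 2, so if $f(o)=2$, both these points are fixed
by $G$. Then the chains of the $i$-th orbit contain at most one of them, and
$M_{oi}$ occurs in $\zeta_{\{i\}}$ by (\ref{sone}). Hence it is the $i$-th
coordinate of a vector which occurs in $\zeta$.

The order of $G$ is the number $u_k$ at the last point of any chain.
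\end{proof}

\section{Topology of a set of curve valuations}\label{sec3}

Now let the valuations $\nu_i$ be defined by branches $C_i$ from different
orbits, and let $C=\bigcup_{a,i}C_{ai}$. Denote by $n_i$ the number of distinct
branches in the orbit of $C_i$.

\begin{theorem}\label{theo2}
The series $\zeta$, the order of $G$ and the numbers $n_1,\ldots,n_r$ determine
the topological type of $C$. If $r=1$, or if the $r|G|$ branches $C_{ai}$ are
distinct, then $\zeta$ and $|G|$ suffice.
\end{theorem}

In view of Lemmas~\ref{one} and~\ref{two}, we have to find the series $\zeta_I$
and, for each orbit, the number $M_0$.

\begin{lemma}\label{mult}
For $r=1$, the series $\zeta$ and the order of $G$ determine $M_0$.
\end{lemma}

\begin{proof}
By (\ref{sone}), $s(M_0)=d_1-2$, and all the other values of $s$ are divisible
by $d_1$. So $s$ takes the value $-1$ if and only if $d_1=1$. In this case
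$M_0$ is the least number which occurs in $\zeta$.

Let $d_1\ge2$. Then $s(M_k)<0$ exactly when $p_k$ is free and $p_{k+1}$ is
satellite. For such $k$, let $p_{k+1},\ldots,p_l$ be the whole run of satellite
points after $p_k$. By (\ref{sone}), $M_l$ is the next number after $M_k$ which
occurs in $\zeta$. Thus the pairs $(M_k,M_l)$ are known. Since $M_0=|G|e_0$, it
suffices to check that $e_0=\prod M_l/M_k$, the product over these pairs.

Let $b_j$ be the order of a generic linear function along $E_{p_j}$. One has
$b_0=1$, $b_j=b_{j-1}$ if $p_j$ is free, and $b_j=e_0$ for large $j$, when
$C_1$ is a curvette at $E_{p_j}$. Hence $e_0=\prod b_l/b_k$. For one pair, blow
up only $p_0,\ldots,p_l$. The points $p_{k+1},\ldots,p_l$ successively
subdivide the edge from $p_{k-1}$ to the end vertex $p_k$. Let $F$ be $F_1$ or
the linear function. Its strict transform does not meet $E_{p_j}$ for
$k\le j<l$, because every branch of $C$ through $p_k$ passes through $p_l$ and
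then through a free point. Use the relations
$\operatorname{div}(F\circ\pi)\cdot E_q=0$ one after another, for the vertices
$q\ne p_l$ of the path from $p_k$ to $p_l$. They express
$\ord_{E_{p_l}}F/\ord_{E_{p_k}}F$ through the self-intersection numbers alone.
Therefore $b_l/b_k=M_l/M_k$.
\end{proof}

From now on $\pi$ is the minimal resolution.

\begin{lemma}\label{max}
Let $r\ge2$, and let $C$ not be a node (two smooth transversal branches). Then
$\zeta\ne1$. Choose a vector $\MM$ which occurs in $\zeta$ and an index $i$ so
that the $i$-th coordinate of $\MM$ is as large as possible. Then
$\MM=\MM_{\alpha_i}$.
\end{lemma}

\begin{proof}
A maximal point $p$ of $K_0$ carries an arrow, so it is conjugate to some
$\alpha_j$. Moreover, $\eps(p)+f(p)\ge3$. Indeed, either $p$ is satellite and
$f(p)\ge1$, or $p$ is free and $f(p)\ge2$, or $p=o$ and $f(p)\ge3$.

For $p,q\in K_0$ put
$$
B(p,q)=\sum_{a\in G}m_{p,aq}=\frac1{|G|}\sum_{a,b\in G}m_{bp,aq},
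$$
so that $M_{pi}=B(p,\alpha_i)$. Up to the factor $|G|$, this is the scalar
product of the formal sums $\sum_b bp$ and $\sum_a aq$ with respect to the
positive definite matrix $(m_{pq})$. Hence
$$
2B(p,q)<B(p,p)+B(q,q)\qquad\text{if $p$ and $q$ are not conjugate.}
$$
So the greatest value $\mu$ of $B$ is attained only at pairs of conjugate
points. These points are maximal in $K_0$, since by (\ref{order}) the number
$B(p,q)$ does not decrease when $p$ is replaced by a point which follows it.

Thus all $M_{pi}\le\mu$, equality holds for some $p$ and $i$, and it implies
that $p$ is a maximal point conjugate to $\alpha_i$. In this case all the terms
of the sum (\ref{s}) for $s(\MM_p)$ are positive, so $\MM_p$ occurs in $\zeta$.
Therefore the chosen coordinate equals $\mu$, and $\MM=\MM_{\alpha_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
For $i\ne j$ put
$$
B_{ij}=B(\alpha_i,\alpha_j)=M_{\alpha_ij}=\sum_{a\in G}(C_i\cdot C_{aj}).
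$$
These numbers are symmetric in $i$ and $j$, and depend neither on the
resolution nor on the other orbits. Omitting the $j$-th orbit puts $n_j$ points
back into the curves $\oE_{a\alpha_j}$. So (\ref{ACampo}) gives the projection
formula (cf.\ \cite{Torres,FAOM,CDG})
\begin{equation}\label{proj}
\zeta(\ut)\big|_{t_j=1,\ j\notin I}=
\zeta_I\cdot\prod_{j\notin I}\Bigl(1-\prod_{i\in I}t_i^{B_{ji}}\Bigr)^{n_j}.
\end{equation}

We find all $B_{ij}$ by induction on $r$. For $r=1$ there is nothing to find.
If $r\ge2$ and $\zeta=1$, then $C$ is a node and $B_{12}=|G|$. If $\zeta\ne1$,
then $C$ is not a node, and Lemma~\ref{max} gives an index $i$ and all the
numbers $B_{ij}$, $j\ne i$. Then (\ref{proj}) gives the series of the other
$r-1$ orbits, to which the induction hypothesis applies.

Now (\ref{proj}) gives every $\zeta_I$. Lemmas~\ref{mult} and~\ref{one} give the
data of every orbit, and Lemma~\ref{two} gives the topological type.

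Finally, $-\chi(\oE_p)+2$ is the number of edges and arrows at $p$. Since
$\Gamma$ is a tree, summation over $p$ gives
$$
n_1+\cdots+n_r=2+\sum_{\MM}s(\MM).
$$
For $r=1$ this determines $n_1$. For any $r$ one has $n_i\le|G|$. So $\zeta$
and $|G|$ show whether the $r|G|$ branches are distinct, and in that case all
$n_i=|G|$.
\end{proof}

For the trivial group, Theorem~\ref{theo2} is the theorem of Yamamoto.

\section{The lengths of the orbits and the series zeta}\label{sec4}

Theorem 2 of \cite{CDG} allows branches with non-trivial isotropy groups and
does not assume that the numbers $n_i$ are known. In this form it fails, even
for a fixed faithful linear action on the plane. Let $G=\Z_2$ act by
$(x,y)\mapsto(x,-y)$. Let $C'$ and $C''$ be the unions of the orbits of the
branches
$$
\begin{array}{lll}
C'_1=\{y=0\},& C'_2=\{y=x^2\},& C'_3=\{y=x\},\\[2pt]
C''_1=\{y=x\},& C''_2=\{y=x+x^3\},& C''_3=\{y=0\}.
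\end{array}
$$
Each curve has five branches. The lengths of the orbits are $(1,2,2)$ and
$(2,2,1)$ respectively. The minimal resolution graphs are drawn in
Figure~\ref{fig1}.

\begin{figure}[h]
$$
\unitlength=0.55mm
\begin{picture}(200,52)(-20,-6)
\thinlines
\put(0,20){\line(1,0){35}}
\put(0,20){\circle*{2}}
\put(35,20){\circle*{2}}
\put(0,13){{\scriptsize$o$}}
\put(0,20){\vector(-1,1){12}}
\put(0,20){\vector(-1,-1){12}}
\put(-18,32){{\scriptsize$3$}}
\put(-18,5){{\scriptsize$3$}}
\put(35,20){\vector(1,1){12}}
\put(35,20){\vector(1,0){16}}
\put(35,20){\vector(1,-1){12}}
\put(49,32){{\scriptsize$2$}}
\put(53,18){{\scriptsize$1$}}
\put(49,5){{\scriptsize$2$}}

\put(110,20){\circle*{2}}
\put(108,13){{\scriptsize$o$}}
\put(110,20){\vector(-1,0){16}}
\put(88,18){{\scriptsize$3$}}
\put(110,20){\line(3,1){42}}
\put(110,20){\line(3,-1){42}}
\put(131,27){\circle*{2}}
\put(152,34){\circle*{2}}
\put(131,13){\circle*{2}}
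\put(152,6){\circle*{2}}
\put(152,34){\vector(2,1){14}}
\put(152,34){\vector(2,-1){14}}
\put(152,6){\vector(2,1){14}}
\put(152,6){\vector(2,-1){14}}
\put(168,40){{\scriptsize$2$}}
\put(168,25){{\scriptsize$1$}}
\put(168,12){{\scriptsize$1$}}
\put(168,-3){{\scriptsize$2$}}
\end{picture}
$$
\caption{The graphs of $C'$ (left) and $C''$ (right). Each arrow is marked by
the number of its orbit.}
\label{fig1}
\end{figure}

\begin{proposition}
The curves $C'$ and $C''$ are not topologically equivalent, even if the
numbering of the branches is ignored. Both have
$$
\zeta(t_1,t_2,t_3)=(1-t_1^2t_2^2t_3^2)(1-t_1^4t_2^4t_3^2)^2 .
$$
\end{proposition}

\begin{proof}
Both curves have three tangent lines and $\MM_o=(2,2,2)$. This gives the first
factor. For $C'$ there is one more vertex. It has $\MM=(4,4,2)$, one edge and
three arrows, so $\chi=-2$. For $C''$ there are two vertices of age 2, with
$\MM=(3,3,2)$ and $\chi=0$, and two vertices of age 3, with $\MM=(4,4,2)$ and
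$\chi=-1$. In each case (\ref{ACampo}) gives the second factor.

The intersection numbers of branches are linking numbers, and so are
topological invariants. One has $(C''_1\cdot C''_2)=3$, whereas any two
branches of $C'$ have intersection number 1 or 2.
\end{proof}

The step of \cite{CDG} which breaks down here is the determination of $n_i$
from the equality $s(\MM_{\alpha_i})=-n_i\,\chi(\oE_{\alpha_i})$. The correct
factor is the length of the orbit of the vertex $\alpha_i$, which is less than
$n_i$ when conjugate arrows are attached to one vertex. For $C'_2$ these two
numbers are 1 and 2.

\end{document}
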